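\documentclass[12pt,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}
\usepackage[body={15.5cm,22cm}]{geometry}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{stat}[theorem]{Statement}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{``Local Time'' and Four-Simplex Equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that any commuting family of bounded-range evolutions of a $(d-1)$-dimensional spin lattice, taken together with its mirror images, is the family of transfer matrices of an invertible finite-state solution of the $d$-simplex equation. The tool is a construction which we call ``local time''. Two examples are given for $d=4$. The first shows that every local four-dimensional lattice evolution, however strongly interacting, stands behind some solution. The second is an explicit unitary $128\times128$ $R$-matrix with a spectral parameter, whose spin model is exactly solvable and does not split into three-dimensional layers.
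\end{abstract}

\tableofcontents

\section{Introduction}

The $d$-simplex equation was introduced by Bazhanov and Stroganov \cite{BS} as a local condition for the commutativity of transfer matrices on a $d$-dimensional lattice. For $d=2$ it is the Yang-Baxter equation, and for $d=3$ it is Zamolodchikov's tetrahedron equation \cite{Z}. In both cases its solutions describe interacting theories of the full dimension. It is natural to ask whether the same happens for $d=4$.

Many solutions of the $4$-simplex equation are known. There are linear ones \cite{H,DK}, which describe free fields, their twists \cite{Kor}, and solutions assembled from Clifford algebras or from lower simplex operators \cite{PSK}. The solutions of Kashaev and Sergeev \cite{KS} are nonlinear, but their lattice falls into independent three-dimensional layers. Sergeev \cite{S} proposed the ``pentagonal algebra'' in order to couple the layers, and left open which four-dimensional theory his solutions describe. To my knowledge, no invertible solution has been shown to give an interacting theory without layers.

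Here we turn the question around and ask which theories can stand behind a solution. Our main result, Statement \ref{main}, is a converse to the commutativity argument, valid in every dimension:
\begin{quote}
\emph{Let $g(u)$ be any commuting family of invertible, translation invariant evolutions of bounded range on the spin lattice $\Z^{d-1}$. Then the $d$-simplex equation has an invertible finite-state solution with spectral parameters $u_0,\dots,u_d$, whose transfer matrices are, up to a translation, the tensor products of $g(u)$ with its mirror images. If the evolutions are unitary, so is the solution.}
\end{quote}
Thus the $4$-simplex equation forces neither layers nor free fields. It does not force solvability either, since the family may consist of a single evolution. For this reason we also construct, by a different method, a small unitary solution which has no layers and has as many independent integrals of motion as there are sites.

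Converse statements are known for $d=2$. Equalities of matrix product unitaries follow from local relations \cite{CPSV}, and the Reshetikhin condition implies the Yang-Baxter equation \cite{SSI}. It is also known that a Yang-Baxter gate may contain an arbitrary unitary block \cite{P}. Our proof uses two older ideas. One is the description of the simplex equations by tilings of cyclic zonotopes \cite{KV,Zie,DMH}. The other is the folding of a cellular automaton, a variant of which is used in \cite{FHH}. The new step is to give to a whole commuting family a lattice version of the many-fingered time of Tomonaga and Schwinger.

Section 2 fixes the definitions. The ``local time'' is constructed in Section 3, and in Section 4 we derive the simplex equation from it and compute the transfer matrices. Sections 5 and 6 contain the two examples.

\section{Preliminaries: simplex equations, evolutions and layers}

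Let $d\geq2$ and $D=d-1$. Take vector spaces $V_{ab}=V_{ba}$, $0\leq a<b\leq d$, and operators $R^{(b)}$ acting in $\bigotimes_{a\neq b}V_{ab}$. The $d$-simplex equation is
\begin{equation}\label{simplex}
R^{(0)}R^{(1)}\cdots R^{(d)}\;=\;R^{(d)}\cdots R^{(1)}R^{(0)}\;.
\end{equation}
For $d=4$, with the ten spaces numbered lexicographically, its left hand side is $R_{0123}R_{0456}R_{1478}R_{2579}R_{3689}$. As usual in the presence of spectral parameters, the factors need not be equal operators.

We call $V_{01}$ the quantum space. For $b=0,1$, put $R^{(b)}$ at each site of a periodic $D$-dimensional lattice and contract $V_{b2},\dots,V_{bd}$ along its $D$ directions. The result is the transfer matrix $T^{(b)}$. The operators $R^{(2)},\dots,R^{(d)}$ are the intertwiners.

Next, put a copy $\cA_x$ of a full matrix algebra at each $x\in\Z^D$, and let $\cA=\bigotimes_x\cA_x$ be the algebra of local observables. All distances are taken in the maximum norm. A \emph{local map of range $r$} is an automorphism $\alpha$ of $\cA$ such that $\alpha^{\pm1}(\cA_x)$ is supported within distance $r$ of $x$, for every $x$. Two maps \emph{agree at $x$} if they coincide on $\cA_x$. An \emph{evolution} is a local map commuting with all translations; it acts on any sufficiently large torus as well. An evolution preserving the Hermitian conjugation is called unitary. This is a quantum cellular automaton in the sense of \cite{SW}.

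For $\varepsilon\in\{\pm1\}^D$, let $g^\varepsilon$ be the image of an evolution $g$ under the reflection $x_j\to\varepsilon_jx_j$. We put
\begin{equation}\label{hat}
\widehat g\;=\;\bigotimes_{\varepsilon}g^{\varepsilon}\;.
\end{equation}
This is an evolution of the algebra $\widehat\cA$, which has $2^D$ copies of $\cA_x$ at each site.

Finally, we need a test for the absence of layers. The \emph{influence set} of $g$ is
\begin{equation}
\bigl\{(x,t)\in\Z^D\times\Z\;:\;[g^t(\cA_0),\cA_x]\neq0\bigr\}\;.
\end{equation}
A \emph{slab} is the set of points within a bounded distance from a hyperplane of $\RR^d$. If the space-time lattice falls into independent $(d-1)$-dimensional layers, a local observable influences only the finitely many layers which it touches. So we call $g$ \emph{genuinely $d$-dimensional} if its influence set cannot be covered by finitely many slabs. This property survives a local change of variables, grouping of sites, composition with a translation, and a tensor product with any other evolution. In particular, it passes from $g$ to $\widehat g$.

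\section{The generalisation: a ``Local time''}

An evolution makes the same time step everywhere. We need to make different steps at different places. Fix an integer $r\geq1$ and put
\begin{equation}\label{scales}
\ell\;=\;4\cdot3^Dr\;,\qquad \rho\;=\;2D\ell\;.
\end{equation}
Divide $\Z^D$ into the cells $c+\{0,\dots,\ell-1\}^D$ with corners $c\in\ell\Z^D$. A \emph{clock} is a function $h$ from $\Z^D$ to the group of evolutions which is constant on the cells and has finitely many walls: $h(x+e_j)=h(x)$ whenever $|x_j|$ is large. A pair of clocks is \emph{admissible} if $g'g^{-1}$ has range $r$ for any $g,g'$ in the union of their sets of values.

\begin{stat}\label{time}
To every clock $h$ one can assign a local map $A(h)$ of $\widehat\cA$ with the following properties.
\begin{itemize}
\item[(a)] $A(1)=1$, and $A(hg)=A(h)\,\widehat g$ for any evolution $g$.
\item[(b)] The assignment commutes with the translations by $\ell\Z^D$.
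\item[(c)] For an admissible pair, the map
\begin{equation}\label{Phi}
\Phi(h',h)\;=\;A(h')A(h)^{-1}
\end{equation}
has range $\rho$. If two admissible pairs coincide within distance $\rho$ of $x$, their maps $\Phi$ agree at $x$.
\end{itemize}
\end{stat}

We call $\Phi$ the ``local time''. By (c), $\Phi(h',h)$ is trivial at $x$ if $h'=h$ within distance $\rho$ of $x$.
\medskip

\pf \emph{Folding.} Fix a direction $j$, and let $\alpha$ be a local map of range $s$ commuting with the shifts in this direction. Let $m_a$ be the reflection $x_j\to2a-1-x_j$. The map $m_a\alpha m_a$ does not depend on $a\in\Z$. Take two copies $(x,\pm)$ of each site, and define the double $\alpha^\flat=\alpha\otimes m_a\alpha m_a$. Identify the doubled half-space $\{(x,\pm):x_j\geq a\}$ with $\Z^D$ by
\[
(x,+)\to x\;,\qquad (x,-)\to m_ax\;.
\]
Define the fold $\alpha^{[a]}$ to be $\alpha$ on this doubled half-space and the identity on the other sites. Both operations respect products and do not increase the range. By the shift invariance, the action of either map at $(x,\pm)$ is determined by the action of $\alpha$ at $x$. Moreover,
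\begin{equation}\label{fold}
\alpha^{[a]}\ \textrm{ agrees with }\ 1\ \textrm{ for } x_j<a\;,\quad\textrm{and with }\ \alpha^\flat\ \textrm{ for } x_j\geq a+s\;.
\end{equation}

\emph{Definition of $A$.} We define by induction a map $A_j(h)$ for the clocks depending on $x_1,\dots,x_j$ only. It acts on $2^j$ copies of $\cA$ and commutes with the shifts in the remaining directions. For a constant clock put $A_0(g)=g$. For $j\geq1$, let $h_k$ be the clock obtained from $h$ by freezing $x_j=k\ell$. Put $\alpha_k=A_{j-1}(h_k)A_{j-1}(h_{k-1})^{-1}$ and
\begin{equation}\label{Aj}
A_j(h)\;=\;\Bigl(\cdots\,\alpha_{k+1}^{[(k+1)\ell]}\;\alpha_k^{[k\ell]}\;\alpha_{k-1}^{[(k-1)\ell]}\cdots\Bigr)\;A_{j-1}(h_{-\infty})^\flat\;,
\end{equation}
with the folds in the direction $j$. The product is finite since $h$ has finitely many walls. Put $A=A_D$. The replacement $h\to hg$ does not change $\alpha_k$, and $D$ doublings of $g$ give $\widehat g$. This proves (a), and (b) is clear from (\ref{Aj}).

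\emph{Locality.} We prove (c) for $\Phi_j(h',h)=A_j(h')A_j(h)^{-1}$, with the range $3^jr$ and the radius of dependence $2j\ell$. For $j=0$ this is admissibility. Suppose it holds for $j-1$, and put $s=3^{j-1}r$, so that $\ell\geq12s$ and each $\alpha_k$ has range $s$.

Write the part of (\ref{Aj}) which extends from $\alpha_k^{[k\ell]}$ to the right end as $Z_k\,A_{j-1}(h_k)^\flat$. Then $Z_k=1$ for $k\ll0$, and
\[
Z_k\;=\;\alpha_k^{[k\ell]}\;Z_{k-1}\;(\alpha_k^\flat)^{-1}\;.
\]
By (\ref{fold}) and induction on $k$, the map $Z_k$ is trivial at all sites with $x_j\geq k\ell+2s$.

Given $x$, choose $k$ with $|x_j-k\ell|\leq\ell/2$. We have
\[
A_j(h)\;=\;X\,\alpha_k^{[k\ell]}\,Z_{k-1}\,A_{j-1}(h_{k-1})^\flat\;,
\]
where $X$ is trivial to the left of the wall $(k+1)\ell$. Both $X$ and $Z_{k-1}$ are trivial within distance $3s$ of $x$, and the same is true for $h'$. Therefore $\Phi_j(h',h)$ agrees at $x$ with
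\begin{equation}\label{three}
\Phi_{j-1}(h'_k,h'_{k-1})^{[k\ell]}\;\;\Phi_{j-1}(h'_{k-1},h_{k-1})^\flat\;\;\Phi_{j-1}(h_{k-1},h_k)^{[k\ell]}\;.
\end{equation}
Each factor has range $s$. Since $\Phi_j(h',h)^{-1}=\Phi_j(h,h')$, the map $\Phi_j$ has range $3s$. The action of (\ref{three}) at $x$ is determined by the three maps $\Phi_{j-1}$ within distance $2s$ of $x$, and the frozen coordinates differ from $x_j$ by at most $3\ell/2$. Hence it is determined by $h,h'$ within distance $2(j-1)\ell+2\ell$ of $x$.
\epf

\section{Equations for the ``Local time''}

Let $e_0,\dots,e_d$ be the basis of $\RR^{d+1}$, with coordinates $y_a$. By a face we mean a face of the standard decomposition of $\RR^{d+1}$ into unit cubes. Put
\begin{equation}
Q=[0,1]^{d+1}\;,\qquad C_b=\{y\in Q:\,y_b=0\}\;,\qquad F_{ab}=C_a\cap C_b\;,
\end{equation}
and define the projection
\begin{equation}
\pi:\;\RR^{d+1}\to\RR^D\;,\qquad \pi e_a\;=\;(1,a,\dots,a^{D-1})\;.
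\end{equation}
Any $D$ of the vectors $\pi e_a$ are independent, so $\pi$ is injective on each face of dimension at most $D$. The kernel of $\pi$ is the plane
\begin{equation}\label{ker}
y_a\;=\;(-1)^a\binom{d}{a}(p+qa)\;,\qquad p,q\in\RR\;.
\end{equation}
Let $\kappa^{(b)}$ be its vector with $(p,q)=(b,-1)$. Only the $b$-th coordinate of $\kappa^{(b)}$ vanishes. A line directed along $\kappa^{(b)}$ enters $C_b$ through one of the \emph{incoming} faces, which are
\begin{equation}\label{in}
F_{ab}\quad\textrm{if }\ (-1)^a(b-a)>0\;,\qquad F_{ab}+e_a\quad\textrm{if }\ (-1)^a(b-a)<0\;.
\end{equation}
It leaves through one of the opposite, \emph{outgoing}, faces. For a translate $C$ of $C_b$, denote the unions of the incoming and of the outgoing faces by $\partial^-C$ and $\partial^+C$. Each of them projects bijectively onto $\pi C$. They coincide over the boundary of $\pi C$, because the midpoint of a segment parallel to $\kappa^{(b)}$ in $C$ is an interior point of $C$.

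A \emph{surface} is a finite union of $D$-faces on which $\pi$ is injective. If a surface contains $\partial^-C$, the replacement of $\partial^-C$ by $\partial^+C$ gives another surface with the same projection. We call this the \emph{flip} through $C$. The next statement is known \cite{KV,Zie}; we prove it to fix the orientations.

\begin{stat}\label{chains}
There are two sequences of flips inside $Q$ with the same initial and the same final surface. One goes through translates of $C_0,C_1,\dots,C_d$, and the other through translates of $C_d,\dots,C_1,C_0$, in these orders. Each of the surfaces consists of one translate of every $F_{ab}$.
\end{stat}

\pf The fibres of $\pi$ in $Q$ are convex polygons, possibly degenerate, whose edges lie on the lines $y_a=\mathrm{const}$. For $s\notin\{0,\dots,d\}$, the function $p+qs$, defined on a fibre up to a constant, has there a unique minimum and a unique maximum. Let $\Sigma_s^{\min}$ and $\Sigma_s^{\max}$ be the sets of these points. On the plane (\ref{ker}), for any $a\neq b$,
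\[
p+qs\;=\;\lambda_{ab}\,y_a+\lambda_{ba}\,y_b\;,\qquad
\lambda_{ab}\;=\;(-1)^a\binom{d}{a}^{-1}\frac{b-s}{b-a}\;.
\]
A point is a minimum if and only if the function is a non-negative combination of the constraints active at this point. In a plane two constraints suffice, and here one is never enough. Hence $\Sigma_s^{\min}$ consists of one translate of each $F_{ab}$, with $y_a=0$ if $\lambda_{ab}>0$ and $y_a=1$ if $\lambda_{ab}<0$, and similarly for $y_b$. For $\Sigma_s^{\max}$ the signs are reversed.

When $s$ passes through $b$, only the numbers $\lambda_{ab}$, $a\neq b$, change sign. Near $s=b$ all $\lambda_{ba}$ have the sign $(-1)^b$, so the moving faces lie in one translate of $C_b$. By (\ref{in}), $\Sigma_s^{\min}$ makes a flip when $s$ increases through $b$, and $\Sigma_s^{\max}$ makes a flip when $s$ decreases through $b$. It remains to note that $\Sigma_{-\infty}^{\min}=\Sigma_{+\infty}^{\max}$ and $\Sigma_{+\infty}^{\min}=\Sigma_{-\infty}^{\max}$.
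\epf

To attach a clock to a surface, we round its points to vertices.

\begin{stat}\label{round}
There are $\delta>0$ and, for each face $F$ of dimension at most $D$, a function $\theta_F$ from $\RR^D$ to the set of vertices of $F$, such that
\begin{itemize}
\item[(i)] $\theta_{F+\nn}(z+\pi\nn)=\theta_F(z)+\nn$ for $\nn\in\Z^{d+1}$;
\item[(ii)] if $\pi$ is injective on $F\cup F'$, then $\theta_F(z)=\theta_{F'}(z)$ for every $z$ within distance $\delta$ of both $\pi F$ and $\pi F'$.
\end{itemize}
\end{stat}

\pf By induction on $\dim F$ we arrange that $\theta_F=\theta_E$ in a neighbourhood of $\pi E$, for every face $E\subset F$. For a vertex there is no choice. If $E,E'$ are proper faces of $F$, then $\pi E\cap\pi E'=\pi(E\cap E')$, and near this set $\theta_E=\theta_{E\cap E'}=\theta_{E'}$. By compactness, $\theta_E=\theta_{E'}$ on the intersection of small enough neighbourhoods of $\pi E$ and $\pi E'$. So these functions define $\theta_F$ near $\pi(\partial F)$. Elsewhere let $\theta_F$ be any vertex of $F$. We do this for one face in each translation class and extend by (i).

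The same compactness argument gives (ii) for intersecting $F,F'$, and there are finitely many such pairs up to translations. If $F,F'$ are disjoint, their projections are disjoint integer translates of polytopes from a finite list. The distance between them is then bounded below, and (ii) is empty for small $\delta$.
\epf

Thus for a surface $\Sigma$ the functions $\theta_F$, $F\subset\Sigma$, form a single function $\theta_\Sigma$ on the $\delta$-neighbourhood of $\pi\Sigma$.

Now let $g_0,\dots,g_d$ be pairwise commuting evolutions of range $r_0\geq1$. They are our spectral parameters; for a commuting family $g(u)$ one takes $g_a=g(u_a)$. Write
\begin{equation}
g^{\nn}\;=\;g_0^{n_0}\cdots g_d^{n_d}\;,\qquad \mathcal{G}\;=\;\bigl\{g^{\nn}:\;\nn\in\{0,1\}^{d+1}\bigr\}\;.
\end{equation}
Take $r=(d+1)r_0$ in (\ref{scales}). Then any two clocks with values in $\mathcal{G}$ form an admissible pair. Choose $\gamma>0$ such that $|\pi\nn|\geq\gamma\sum_j|n_j|$ on the span of $e_2,\dots,e_d$, and choose a multiple $N$ of $\ell$ such that
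\begin{equation}\label{N}
N\delta>2\rho+\ell\;,\qquad N\gamma>\rho\;.
\end{equation}
Place the site $x\in\Z^D$ at the point $z(x)=(x+\xi)/N$ of $\RR^D$. Here $\xi$ is generic, so that no site lies in the projection of a face of dimension less than $D$. For a bounded set $P\subset\RR^{d+1}$ put
\begin{equation}\label{V}
V(P)\;=\;\bigotimes_{x:\;z(x)\in\pi P}\widehat\cA_x\;,\qquad V_{ab}\;=\;V(F_{ab})\;.
\end{equation}
These are finite-dimensional matrix algebras, which we regard as vector spaces with the Hilbert-Schmidt scalar product. We identify $V(P+\nn)$ with $V(P)$ by the translation $N\pi\nn\in\ell\Z^D$. For a surface, $V(\Sigma)$ is the tensor product of the spaces of its faces.

Define the clock $h_\Sigma$ to be $g^{\theta_\Sigma(z(c))}$ on the cell with corner $c$ if $z(c)$ is within distance $\delta$ of $\pi\Sigma$, and to be $1$ on the other cells. Our $R$-matrices are
\begin{equation}\label{R}
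R^{(b)}\;=\;\Phi\bigl(h_{\partial^+C_b},\,h_{\partial^-C_b}\bigr)\;:\quad V(\partial^-C_b)\;\to\;V(\partial^+C_b)\;.
\end{equation}
Both spaces here are the algebra $V(C_b)$, identified with $\bigotimes_{a\neq b}V_{ab}$ in two different ways. The next statement shows, in particular, that (\ref{R}) makes sense.

\begin{stat}\label{flip}
Let $\Sigma\to\Sigma'$ be the flip through $C=C_b+\nn$, and let $h_\Sigma,h_{\Sigma'}$ take values in $\mathcal{G}$. Then $\Phi(h_{\Sigma'},h_\Sigma)$ is trivial at the sites outside $\pi C$ and is an automorphism of $V(C)$. This automorphism is the translate of $R^{(b)}$.
\end{stat}

\pf A boundary point of $\pi C$ is the projection of a point of a face $E\subset\partial^-C\cap\partial^+C$. Within distance $\delta$ of it, $\theta_\Sigma=\theta_E=\theta_{\Sigma'}$ by (ii). At a distance greater than $\delta$ from $\pi C$, both functions are given by a common face of $\Sigma$ and $\Sigma'$. So they differ only inside $\pi C$, further than $\delta$ from its boundary. By (\ref{N}), if the clocks differ at $x$, then all sites within distance $2\rho$ of $x$ lie in $\pi C$. Statement \ref{time}(c) now shows that $\Phi^{\pm1}$ is trivial outside $\pi C$ and maps $V(C)$ into itself.

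Within distance $\rho$ of the sites of $\pi C$, the two clocks are the translates of $h_{\partial^-C_b}\,g^{\nn}$ and $h_{\partial^+C_b}\,g^{\nn}$. This follows from (i), (ii), (\ref{N}) and the commutativity of the $g_a$. By Statement \ref{time}(a) the factor $g^{\nn}$ cancels in (\ref{Phi}), and (b), (c) finish the proof.
\epf

We come to the main result.

\begin{stat}\label{main}
Let $d\geq2$, and let $g_0,\dots,g_d$ be pairwise commuting evolutions of range $r_0$ on $\Z^{d-1}$.
\begin{enumerate}
\item The operators (\ref{R}) are invertible and satisfy the $d$-simplex equation (\ref{simplex}). They are unitary if the $g_a$ are unitary.
\item The spaces $V_{ab}$ are finite-dimensional and do not depend on the $g_a$. The operator $R^{(b)}$ is a polynomial in the matrix elements of $g_a^{\pm1}|_{\cA_0}$, $a\neq b$.
\item If $g_2=\dots=g_d=1$, then on every periodic lattice with sufficiently large sides
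\begin{equation}\label{T}
T^{(0)}\;=\;\tau_1\,\widehat g_1\;,\qquad T^{(1)}\;=\;\tau_0\,\widehat g_0\;,
\end{equation}
where $\tau_a$ is the translation by $-N\pi e_a$.
\end{enumerate}
\end{stat}

\pf By (\ref{Phi}), $\Phi(h'',h')\Phi(h',h)=\Phi(h'',h)$. So the products of the maps $\Phi$ along the two sequences of Statement \ref{chains} are equal. By Statement \ref{flip}, these products are the two sides of (\ref{simplex}). If the $g_a$ are unitary, all maps in (\ref{Aj}) preserve the Hermitian conjugation, and hence $R^{(b)}$ preserves the Hilbert-Schmidt product. This proves 1. Part 2 follows from (\ref{Aj}) and (\ref{V}), since the vertices of $C_b$ have $y_b=0$.

Turn to part 3. Let $\{a,b\}=\{0,1\}$ and $T=T^{(b)}$. The network of $T$ is the layer of cubes $C_b+\nn$, where $\nn$ is an integer combination of $e_2,\dots,e_d$, taken modulo the periods. By (\ref{in}), the bottom faces $F_{01}+\nn$ are incoming and the top faces $F_{01}+e_a+\nn$ are outgoing. Each of these two families tiles the torus of sites. The identification of the top with the bottom produces $\tau_a$, which we omit below.

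Consider the box $B$ of the cubes with all $|n_j|\leq m$, and its incoming and outgoing boundaries $\partial^\mp B$. Flipping the cubes in the order of increasing $\kappa^{(b)}\cdot\nn$, we pass from $\partial^-B$ to $\partial^+B$. So the network on $B$ is the automorphism $\Phi(h_{\partial^+B},h_{\partial^-B})$. Fix $m$ so large that the $\delta$-neighbourhood of $\pi F_{01}$ lies in the projections of both the bottom and the top of $B$. Within distance $\rho$ of the sites of $\pi F_{01}$ the two clocks then equal $1$ and $g_a$. Hence this automorphism sends $X\in V(F_{01})$ to $\widehat g_a(X)$, which is supported on the top faces.

Consequently, the multiplication by $X$, on either side, passes through the box and becomes the multiplication by $\widehat g_a(X)$, without touching the auxiliary spaces. In a large torus every cube is the centre of such a box. Therefore, for all $X$,
\[
T(X)\;=\;\widehat g_a(X)\,T(1)\;=\;T(1)\,\widehat g_a(X)\;.
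\]
So $T(1)$ is a number $c$, and $T=c\,\widehat g_a$.

It remains to show that $c=1$. Choose a basis of $\widehat\cA_x$ consisting of $1$ and of traceless matrices. Then $c$ is the sum of products of matrix elements of $R^{(b)}$ over all basis monomials on the auxiliary faces, with $1$ on all bottom and top faces. The term with $1$ everywhere equals $1$. Suppose that another term is non-zero, and extend it periodically to the infinite layer.

The matrix element between an incoming monomial $Y$ and an outgoing monomial $Y'$ is the normalised trace of $(R^{(b)})^{-1}(Y'^\vee)\,Y$. Here the dual monomial $Y'^\vee$ equals $1$ at the same sites as $Y'$. This trace vanishes if $Y$ is traceless at $x$ while $Y'$ equals $1$ within distance $\rho$ of $x$. Thus a traceless factor entering a cube is followed, within distance $\rho$, by a traceless factor entering a next cube. We obtain an infinite sequence of cubes $C_b+\nn_k$ and of sites $x_k$ in their projections, with $|x_{k+1}-x_k|\leq\rho$. Each step $\nn_{k+1}-\nn_k$ is one of the vectors $\mathrm{sign}(\kappa_j^{(b)})\,e_j$, $j\geq2$. Hence
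\[
N\gamma k\;\leq\;N\,|\pi(\nn_k-\nn_0)|\;\leq\;\rho k+\mathrm{const}\;,
\]
which contradicts (\ref{N}).
\epf

\textbf{Remark 1.} The solution is written in the Heisenberg picture: $R^{(b)}$ is the conjugation by an operator $W^{(b)}$ acting on the spins. The $W^{(b)}$ satisfy (\ref{simplex}) up to a scalar, which is a root of unity by taking determinants. For $d\geq3$ it is removed by tensoring $W^{(2)}$ and $W^{(3)}$ with clock and shift matrices in an extra factor of their common space.
\medskip

\textbf{Remark 2.} The proof of (\ref{simplex}) does not change if $\cA_x$ is the algebra of functions on a finite set. So commuting reversible cellular automata give bijective set-theoretical solutions.
\medskip

\textbf{Remark 3.} In general a group of automata cannot be cut off at a wall with all its relations preserved; the obstructions are the lattice anomalies of \cite{TLE,CGT}. The mirror images in (\ref{hat}) allow us to avoid any assumption about them.

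\section{Example 1: an arbitrary four-dimensional theory}

Let $d=4$. A single evolution $g$ and the identity form a commuting family. So, by Statement \ref{main}, \emph{every} evolution of $\Z^3$ is a tensor factor of the transfer matrix of an invertible solution of the $4$-simplex equation, up to a translation. For instance, $g$ may be the conjugation by the layer-to-layer transfer matrix of the four-dimensional Ising model, or a discrete time step of a lattice gauge theory with a finite gauge group.

Let us check the absence of layers in an explicit case. Take unit vectors $\vec\nu_1,\vec\nu_2,\vec\nu_3\in\RR^3$ and the projectors $P_j=(1+\vec\nu_j\cdot\vec\sigma)/2$ in $\CC^2$, where $\vec\sigma$ are the Pauli matrices. Let $S_j$ be the unit shifts of $\Z^3$, and put
\begin{equation}\label{walk}
w\;=\;w_3w_2w_1\;,\qquad w_j\;=\;P_jS_j+1-P_j\;.
\end{equation}
For orthogonal $\vec\nu_j$ this is, up to a drift, the lattice Weyl particle of \cite{BB}. Denote by $w^t(x)$ the $2\times2$ block of $w^t$ which leads from $0$ to $x$.

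\begin{stat}\label{weyl}
If the $\vec\nu_j$ are linearly independent, the set $\{(x,t):t\geq0,\ w^t(x)\neq0\}$ cannot be covered by finitely many slabs.
\end{stat}

\pf We use the group velocity, as in \cite{GJS}. Suppose that $m$ slabs cover the set, and let $f(x,t)$ be the product of the $m$ linear forms defining them. Since $|x|\leq t$ on this set, $f=O(t^{m-1})$ there. As $w$ is unitary, the $\ell^2$-norm of $f(x,t)w^t(x)$ is $O(t^{m-1})$.

The Fourier transform of $w$ has the eigenvalues $e^{\ii\varphi_\pm}$, where
\[
\varphi_\pm=\tfrac12(k_1+k_2+k_3)\pm\omega\;,\qquad
\cos\omega=1-\tfrac18\Bigl\|\sum_jk_j\vec\nu_j\Bigr\|^2+O(\|k\|^3)\;,
\]
the norm is Euclidean, and $\cos\omega$ is analytic in $k$. For small $k\neq0$, the phases $\varphi_\pm$ and the orthogonal spectral projectors $\Pi_\pm$ are smooth. There the Fourier transform of $f(x,t)w^t(x)$ is, locally uniformly,
\[
t^m\sum_\pm f(\nabla\varphi_\pm,1)\,e^{\ii t\varphi_\pm}\,\Pi_\pm+O(t^{m-1})\;.
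\]
The Plancherel theorem gives $f(\nabla\varphi_+,1)=0$ for all small $k\neq0$. The limits of $\nabla\varphi_+$ as $k\to0$ are the points with coordinates $(1+\vec\nu_j\cdot\vec n)/2$, where $\vec n$ is any unit vector. They form an ellipsoid, which is not contained in finitely many planes.
\epf

Suppose an evolution has a one-particle sector in which it acts by $w$, and in which the algebra of each site realises all $2\times2$ matrices at this site. If $(x,t)$ is outside the influence set, then $w^t(x)\,Y\,w^t(x)^\dagger$ commutes with all $2\times2$ matrices, for every $Y$. For $Y$ of rank one it must vanish, and so $w^t(x)=0$. By Statement \ref{weyl}, such an evolution is genuinely four-dimensional.

Now put two kinds of hard-core bosons on $\Z^3$. The step $w_j$ is realised by the shift of the first kind, conjugated by an on-site unitary which preserves the particle number. Follow the three steps by any unitary evolution which conserves the particle number and is trivial on the states with at most one particle. This is an arbitrary interaction. The resulting $g$ commutes with the phase rotations $s_u$, and Statement \ref{main} applies to the family $g\,s_u$. We obtain

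\begin{stat}
For linearly independent $\vec\nu_j$ and for any such interaction, (\ref{R}) is a unitary finite-state solution of the $4$-simplex equation with continuous parameters, and its transfer matrices (\ref{T}) are genuinely four-dimensional.
\end{stat}

\section{Example 2: a solvable spin model}

The spectral parameter of Example 1 counts only the number of particles. In this section it generates an extensive set of integrals. The transfer matrices will not have bounded range, so we verify (\ref{simplex}) directly. The intertwiners will act in two spaces each, as in the fermionic solutions for $d=3$ of Ambj{\o}rn, Khachatryan and Sedrakyan \cite{AKS}. To get an ordinary equation, without grading, we use Kitaev's Majorana operators \cite{Kit}. Commuting transfer operators for related spin models were obtained by a graph argument in \cite{ECF}.

\subsection{Part I}

Let $d$ be arbitrary, and let $M$ be any unitary operator in $\CC^D\oplus\CC^k$. For complex $|u|<1$ put $s_u=\sqrt{1-|u|^2}$, and define $M_u:(a,p)\to(a',p')$ by
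\begin{equation}\label{Mu}
(a',y)=M(a,q)\;,\qquad q=s_up+\bar u\,y\;,\qquad p'=-u\,p+s_uy\;.
\end{equation}
The vectors $q,y\in\CC^k$ are determined uniquely since $|u|<1$. The operator $M_u$ is unitary because both $M$ and the map $(p,y)\to(q,p')$ are unitary.

Introduce fermions $f_1,\dots,f_D$ and $\psi_1,\dots,\psi_k$, corresponding to $\CC^D\oplus\CC^k$, and let $\Gamma(M_u)$ be the second quantisation of $M_u$. Add $2D$ Hermitian Majorana operators $b_j,b'_j$ with unit squares, which anticommute with each other and with the fermions. Let $\cH$ be the Fock space of $\psi,b,b'$. Its even part $\cH_+$ has dimension $2^{k+D-1}$. Define an operator in the ordinary tensor product $\cH_+\otimes(\CC^2)^{\otimes D}$ by
\begin{equation}\label{L}
\langle n'|L(u)|n\rangle\;=\;\langle0|\;\prod_{j=1}^D(-\ii\,b'_jf_j)^{n'_j}\;\;\Gamma(M_u)\;\prod_{j=1}^D(f_j^\dagger b_j)^{n_j}\;|0\rangle\;,
\end{equation}
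where $n,n'\in\{0,1\}^D$ and $|0\rangle$ is the vacuum of the $f_j$ only. All factors are even, so (\ref{L}) preserves $\cH_+$, and the order within each product is irrelevant. Put also
\begin{equation}\label{G}
\sg\;=\;\frac{1}{1-u\bar v}\begin{pmatrix}s_us_v&\bar v-\bar u\\ u-v&s_us_v\end{pmatrix},\qquad
\check G(u,v)\;=\;1\oplus\sg\oplus\det\sg\;,
\end{equation}
in the basis $|00\rangle,|10\rangle,|01\rangle,|11\rangle$. Let $G=P\check G$, where $P$ is the ordinary permutation in $\CC^2\otimes\CC^2$.

\begin{stat}
Let $V_{01}=\cH_+$, $V_{0j}=V_{1j}=\CC^2$ and $V_{ij}=\CC$ for $i,j\geq2$. Then
\begin{equation}
R^{(0)}=L(u)\;,\qquad R^{(1)}=L(v)\;,\qquad R^{(2)}=\dots=R^{(d)}=G(u,v)
\end{equation}
are unitary and satisfy the $d$-simplex equation (\ref{simplex}).
\end{stat}

\pf The map $\phi\otimes|n\rangle\to\prod_j(f_j^\dagger b_j)^{n_j}|0\rangle\phi$ is a unitary map onto the even part of the total Fock space, and so is its analogue with $\ii f_j^\dagger b'_j$. Hence $L(u)$ is unitary. The matrix $\sg$ is unitary since $s_u^2s_v^2+|u-v|^2=|1-u\bar v|^2$.

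Apply $M_u$ and then $M_v$, with two copies of $\CC^D$ and a common $\CC^k$, so that $p\to p'\to p''$. By (\ref{Mu}), this product is described by $(a'_i,y_i)=M(a_i,q_i)$, $i=1,2$, and
\[
\begin{pmatrix}q_1\\q_2\\p''\end{pmatrix}=K_{uv}\begin{pmatrix}y_1\\y_2\\p\end{pmatrix},\qquad
K_{uv}=\begin{pmatrix}\bar u&0&s_u\\ s_us_v&\bar v&-us_v\\ -vs_u&s_v&uv\end{pmatrix}.
\]
Multiplication of $3\times3$ matrices gives $(\sg\oplus1)K_{uv}=K_{vu}(\sg\oplus1)$. The two equations containing $M$ are invariant under the action of $\sg$ on the index $i$. Therefore
\begin{equation}\label{lin}
\Gamma(\sg)\;\Gamma\bigl(M_v^{(2)}M_u^{(1)}\bigr)\;=\;\Gamma\bigl(M_u^{(2)}M_v^{(1)}\bigr)\;\Gamma(\sg)\;,
\end{equation}
where $\Gamma(\sg)$ rotates each pair $f_j^{(1)},f_j^{(2)}$.

Even operators without common generators commute. So the matrix element $\langle m'|L(v)|m\rangle\langle n'|L(u)|n\rangle$ equals
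\[
\langle0|\prod_j(-\ii b'_jf_j^{(2)})^{m'_j}(-\ii b'_jf_j^{(1)})^{n'_j}\;\;\Gamma\bigl(M_v^{(2)}M_u^{(1)}\bigr)\;\prod_j(f_j^{(2)\dagger}b_j)^{m_j}(f_j^{(1)\dagger}b_j)^{n_j}|0\rangle\;.
\]
The same $b_j$ accompanies both copies of $f_j$. Hence $\Gamma(\sg)$ transforms the four monomials
\[
1\;,\qquad f_j^{(1)\dagger}b_j\;,\qquad f_j^{(2)\dagger}b_j\;,\qquad f_j^{(2)\dagger}b_j\,f_j^{(1)\dagger}b_j
\]
by the numerical matrix $\check G$, and likewise the monomials with $b'_j$ on the left. It also fixes the vacuum. So (\ref{lin}) becomes
\[
\check G^{\otimes D}L_2(v)L_1(u)\;=\;L_2(u)L_1(v)\,\check G^{\otimes D}\;,
\]
where the subscripts label the two sets of auxiliary spaces. Multiplication by $P^{\otimes D}$ gives (\ref{simplex}).
\epf

\subsection{Part II}

Now let $d=4$ and $k=2$, so that $L(u)$ is a $128\times128$ matrix. Take $M=M_3M_2M_1$, where $M_j$ exchanges the $j$-th basis vector of $\CC^3$ with a unit vector in the image of $P_j$, see (\ref{walk}), and fixes their orthogonal complement. Write
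\[
M\;=\;\begin{pmatrix}\mathsf A&\mathsf B\\ \mathsf C&\mathsf D\end{pmatrix}\quad\textrm{in }\ \CC^3\oplus\CC^2\;.
\]
The block $\mathsf A$ is strictly triangular.

Let $T(u)$ be the transfer matrix of $L(u)$ on a three-dimensional torus $\Lambda$. Its space $\bigotimes_x\cH_+$ is the subspace of the total Fock space on which the parities $\Pi_x$ of all sites equal $1$. Define the link variables
\begin{equation}
\eta_{x,j}\;=\;\ii\,b'_{x,j}\,b_{x+e_j,j}\;.
\end{equation}
They have the eigenvalues $\pm1$ and commute with each other and with the fermions. As in \cite{Kit}, $\Pi_x$ changes the signs of the links at $x$, so it is a gauge transformation. Only $1$ and $\prod_x\Pi_x$ fix a configuration $\eta$. Hence the projector $\prod_x(1+\Pi_x)/2$ identifies the spin states in the gauge class of $\eta$ with the states of the $\psi$-fermions of one parity. This parity changes when one link is reversed.

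Let $w_\eta$ be the walk (\ref{walk}) on $\Lambda$ in which the step $x\to x+e_j$ carries the sign $\eta_{x,j}$.

\begin{stat}
In the sector $\eta$,
\begin{equation}\label{Tu}
T(u)\;=\;\frac{\det(1-\bar u\,w_\eta)}{\det(1-\bar u\,\mathsf D)^{|\Lambda|}}\;\;\Gamma\left(\frac{w_\eta-u}{1-\bar u\,w_\eta}\right).
\end{equation}
Thus the $T(u)$ commute. If $z_i$ are the eigenvalues of $w_\eta$, the eigenvalues of $T(u)$ are
\begin{equation}\label{eig}
\det(1-\bar u\,\mathsf D)^{-|\Lambda|}\;\prod_{i\in J}(z_i-u)\;\prod_{i\notin J}(1-\bar u\,z_i)\;,
\end{equation}
where $J$ runs over the subsets whose size has the allowed parity.
\end{stat}

\pf Substitute (\ref{L}) into $T(u)$. For an even operator $X$ not containing the two Majorana operators of a given link,
\[
(-\ii b'_{x,j}f_{x,j})\;X\;(f^\dagger_{x+e_j,j}b_{x+e_j,j})\;=\;-\eta_{x,j}\;f_{x,j}\,X\,f^\dagger_{x+e_j,j}\;.
\]
Let $\sS$ send the mode $(x,j)$ to the mode $(x+e_j,j)$ with the factor $\eta_{x,j}$. Applying the last identity to all occupied links, we find
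\[
T(u)\;=\;\mathrm{Tr}_f\Bigl[\Gamma\bigl(\textstyle\bigoplus_xM_u\bigr)\,\Gamma(-\sS)\Bigr]\;.
\]
The matrix elements of $\Gamma$ are minors, and their summation over the $f$-modes gives a Schur complement:
\begin{equation}\label{schur}
T(u)\;=\;\det(1-\mathsf A_u\sS)\;\Gamma\bigl(\mathsf D_u+\mathsf C_u\sS(1-\mathsf A_u\sS)^{-1}\mathsf B_u\bigr)\;,
\end{equation}
where $\mathsf A_u,\dots,\mathsf D_u$ are the blocks of $M_u$.

The argument of $\Gamma$ in (\ref{schur}) is the map $p\to p'$ obtained from (\ref{Mu}) under the condition $a=\sS a'$. Under this condition each $M_j$ acts on the $\CC^2$ component as $w_j$ with the link signs, so $y=w_\eta q$. The other two equations of (\ref{Mu}) give $p'=(w_\eta-u)(1-\bar uw_\eta)^{-1}p$. Next, $\mathsf A_u=\mathsf A+\bar u\,\mathsf B(1-\bar u\mathsf D)^{-1}\mathsf C$. Computing one determinant in two ways,
\begin{align*}
\det\begin{pmatrix}1-\mathsf A\sS&-\bar u\mathsf B\\-\mathsf C\sS&1-\bar u\mathsf D\end{pmatrix}
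&=\det(1-\bar u\mathsf D)^{|\Lambda|}\,\det(1-\mathsf A_u\sS)\\
&=\det(1-\mathsf A\sS)\,\det(1-\bar uw_\eta)\;.
\end{align*}
Here $\det(1-\mathsf A\sS)=1$ since $\mathsf A$ is strictly triangular. In particular the inverse in (\ref{schur}) exists, and (\ref{Tu}), (\ref{eig}) follow.
\epf

The derivative in $u$ at fixed $\bar u$ gives
\begin{equation}
T(u)^{-1}\partial_uT(u)\;=\;-\sum_{m\geq1}u^{m-1}I_{-m}\;,\qquad I_m\;=\;\psi^\dagger\,w_\eta^m\,\psi\;.
\end{equation}
Each $I_m$ is a sum over paths of bounded length, and each term is even at every site. So the $I_m$ are local spin operators. The operator $I_1+I_{-1}$ is a Hamiltonian of Kitaev's type on the cubic lattice.

\begin{stat}
For almost all $\vec\nu_1,\vec\nu_2,\vec\nu_3$ the following holds.
\begin{enumerate}
\item The conjugation by $T(0)$ is a genuinely four-dimensional unitary evolution.
\item On every torus with pairwise coprime sides and in every sector, $w_\eta$ has at least $|\Lambda|$ distinct eigenvalues. The occupation numbers of all its eigenspaces are functions of the $T(u)$.
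\end{enumerate}
\end{stat}

\pf The conjugation by $T(0)=\Gamma(w_\eta)$ transforms the fermions by $w_\eta$. It sends a Majorana operator $b$ to $b\,\Gamma(w_{\eta'}w_\eta^{-1})$, where $\eta'$ differs from $\eta$ on the link of $b$. The matrix $w_{\eta'}w_\eta^{-1}$ is the identity away from this link and depends only on the nearby links. So the conjugation has bounded range, and in the same way so does its inverse. It commutes with all $\Pi_x$, and hence defines an evolution of the spins.

Take a large torus and put $\eta=1$, reversing one distant link if this is needed to allow the odd parity. In the one-particle sector $T(0)$ acts near the origin by $w$, and the on-site operators $\psi_x^\dagger Y\psi_x$ realise all $2\times2$ matrices $Y$. Statement \ref{weyl} and the paragraph after it prove 1.

The operator $w_\eta$ has at least $|\Lambda|$ distinct eigenvalues if and only if the Gram determinant of $1,w_\eta,\dots,w_\eta^{|\Lambda|-1}$ is non-zero. This determinant is real-analytic in the $\vec\nu_j$. For $\vec\nu_1=\vec\nu_2=\vec\nu_3$, one component of $w_\eta$ is the shift by $(1,1,1)$ with signs. For coprime sides this is a signed cycle of length $|\Lambda|$, which has $|\Lambda|$ distinct eigenvalues. So the determinant is non-zero almost everywhere, simultaneously for the countably many pairs $(\Lambda,\eta)$. Finally, the logarithmic derivative of (\ref{eig}) in $u$ has a pole at each occupied $z_i$, and the residue is the occupation number.
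\epf

\section{Summary and concluding remarks}

For evolutions of bounded range, and up to the mirror images, the $d$-simplex equation imposes no condition beyond commutativity. In particular, it has unitary finite-state solutions in four dimensions which interact and have no layers. Example 2 shows that the absence of layers is also compatible with an extensive family of commuting transfer matrices.

The limits of these results are the following. The solutions are not constant, and I do not know whether an arbitrary evolution can be obtained from one invertible constant $R$-matrix, or when the mirror images can be removed. We have not analysed the particular $R$-matrices of \cite{S}. Example 1 has an arbitrary interaction but no reason to be solvable. In Example 2 the fermions interact with a gauge field but, as in Kitaev's model, they are free in each of its sectors. Whether there is a solvable four-dimensional model without layers whose particles scatter on each other remains open. Statement \ref{main} shows that, for families of bounded range, any obstruction must already be an obstruction to commutativity.

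\begin{thebibliography}{99}

\bibitem{BS} V.~V.~Bazhanov and Yu.~G.~Stroganov, \emph{Conditions of commutativity of transfer matrices on a multidimensional lattice}, Theor. Math. Phys. \textbf{52} (1982) 685.

\bibitem{Z} A.~B.~Zamolodchikov, \emph{Tetrahedron equations and the relativistic $S$-matrix of straight-strings in $2+1$ dimensions}, Commun. Math. Phys. \textbf{79} (1981) 489.

\bibitem{H} J.~Hietarinta, \emph{Permutation-type solutions to the Yang-Baxter and other $n$-simplex equations}, arXiv:q-alg/9702006.

\bibitem{DK} A.~Dimakis and I.~Korepanov, \emph{Grassmannian-parameterized solutions to direct-sum polygon and simplex equations}, arXiv:2009.02352.

\bibitem{Kor} I.~G.~Korepanov, \emph{``Nonconstant cohomology'' of Hietarinta's two-color solutions to four-simplex equation}, arXiv:1601.04063.

\bibitem{PSK} P.~Padmanabhan, V.~K.~Singh and V.~Korepin, \emph{Clifford solver for the tetrahedron equation and its variants}, arXiv:2510.23944.

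\bibitem{KS} R.~M.~Kashaev and S.~M.~Sergeev, \emph{On pentagon, ten-term, and tetrahedron relations}, arXiv:q-alg/9607032.

\bibitem{S} S.~Sergeev, \emph{``Pentagonal algebra'' and four-simplex equation}, arXiv:2407.05299.

\bibitem{CPSV} J.~I.~Cirac, D.~P\'erez-Garc\'ia, N.~Schuch and F.~Verstraete, \emph{Matrix product unitaries: structure, symmetries, and topological invariants}, J. Stat. Mech. (2017) 083105.

\bibitem{SSI} M.~Sanatani, N.~Shiraishi and F.~Ishii, \emph{A simple necessary and sufficient condition for Yang-Baxter integrability}, arXiv:2607.29660.

\bibitem{P} B.~Pozsgay, \emph{Wigner-Dyson correlations in selected sectors of an integrable spin chain}, arXiv:2611.26263.

\bibitem{KV} M.~M.~Kapranov and V.~A.~Voevodsky, \emph{Combinatorial-geometric aspects of polycategory theory: pasting schemes and higher Bruhat orders}, Cahiers Topologie G\'eom. Diff. Cat\'eg. \textbf{32} (1991) 11.

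\bibitem{Zie} G.~M.~Ziegler, \emph{Higher Bruhat orders and cyclic hyperplane arrangements}, Topology \textbf{32} (1993) 259.

\bibitem{DMH} A.~Dimakis and F.~M\"uller-Hoissen, \emph{Simplex and polygon equations}, SIGMA \textbf{11} (2015) 042.

\bibitem{FHH} M.~Freedman, J.~Haah and M.~B.~Hastings, \emph{The group structure of quantum cellular automata}, arXiv:1910.07998.

\bibitem{SW} B.~Schumacher and R.~F.~Werner, \emph{Reversible quantum cellular automata}, arXiv:quant-ph/0405174.

\bibitem{TLE} Y.-T.~Tu, D.~M.~Long and D.~V.~Else, \emph{Anomalies of global symmetries on the lattice}, arXiv:2507.21209.

\bibitem{CGT} A.~M.~Czajka, R.~Geiko and R.~Thorngren, \emph{Anomalies on the lattice, homotopy of quantum cellular automata, and a spectrum of invertible states}, arXiv:2512.02105.

\bibitem{BB} I.~Bia{\l}ynicki-Birula, \emph{Weyl, Dirac, and Maxwell equations on a lattice as unitary cellular automata}, Phys. Rev. D \textbf{49} (1994) 6920.

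\bibitem{GJS} G.~Grimmett, S.~Janson and P.~F.~Scudo, \emph{Weak limits for quantum random walks}, Phys. Rev. E \textbf{69} (2004) 026119.

\bibitem{AKS} J.~Ambj{\o}rn, Sh.~Khachatryan and A.~Sedrakyan, \emph{Simplified tetrahedron equations: fermionic realization}, arXiv:cond-mat/0508148.

\bibitem{Kit} A.~Kitaev, \emph{Anyons in an exactly solved model and beyond}, Ann. Phys. \textbf{321} (2006) 2.

\bibitem{ECF} S.~J.~Elman, A.~Chapman and S.~T.~Flammia, \emph{Free fermions behind the disguise}, Commun. Math. Phys. \textbf{388} (2021) 969.

\end{thebibliography}

\end{document}
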